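\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\Ferm}{\mathrm{Ferm}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{Between determinant and permanent, over every field\\
\large Completeness of the fermionant and the immanant under projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fermionant and the immanant both interpolate between the determinant and the
permanent. We prove that, over any field, the fermionant with parameter
$\kappa\ne0,1$ is $\VNP$-complete under p-projections. In characteristic other
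than $2$, the same holds for the immanants of every family of Young diagrams of
polynomial size with at least $n^\epsilon$ boxes outside the first column. In
characteristic $2$ it holds if there are also $n^\epsilon$ boxes outside the
first row. The classification of immanants was previously known only in
characteristic $0$ and for oracle reductions. In particular we obtain
B\"urgisser's conjecture on immanants in its original form, for projections. We
also prove that all these immanants are hard to evaluate on $\{0,1\}$-matrices,
over the integers and modulo primes.
\end{abstract}

\section{Introduction}

Valiant's conjecture $\VP\ne\VNP$ predicts that, outside characteristic $2$, the
permanent has no small arithmetic circuits, although the determinant does. One
way to examine this gap is to place both polynomials in a larger family and find
where the family becomes hard. De Rugy-Altherre~\cite{dRA13} did this for the
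fermionant and the immanant, over $\mathbb Q$ and for c-reductions, which may
combine many oracle calls. We study the same two families over an arbitrary
field and for projections, which may only substitute variables and constants.

The fermionant of Chandrasekharan and Wiese~\cite{CW11} gives a weight $-\kappa$
to each cycle of a permutation. Mertens and Moore~\cite{MM13} proved it
$\#P$-hard for $\kappa>2$, and de Rugy-Altherre proved it $\VNP$-complete for
c-reductions for all rational $\kappa\ne0,1$. For $\kappa=2$ in characteristic
$0$, a projection to the permanent is constructed in~\cite{DWG26}. We obtain
completeness under p-projections for every $\kappa\ne0,1$ in every field
(Theorem~\ref{thm:ferm}).

Our main subject is the immanant $\im_\lambda$ of a Young diagram $\lambda$. Let
$b(\lambda)$ be the number of boxes outside the first column. Immanants with $b$
bounded are easy, by a theorem of Hartmann~\cite{Har85}. De Rugy-Altherre showed
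that families of bounded width with $b\ge n^\epsilon$ are $\VNP$-complete.
Curticapean~\cite{Cur21} removed the condition on the width, and showed under a
hypothesis of parameterized complexity that families with $b\to\infty$ are not
in $\VP$. These hardness results are in characteristic $0$ and use c-reductions.

Less is known for projections. B\"urgisser~\cite{Bur00a,Bur00} proved
completeness for hooks and rectangles of polynomially growing width, and
conjectured it for all diagrams of polynomially growing width. Brylinski and
Brylinski~\cite{BB03} proved it when two consecutive rows differ by a power of
$n$, and asked about the staircase. Recently Dong, Wu and Gao~\cite{DWG26}
solved B\"urgisser's problem on the rectangle with two columns. These results
are also in characteristic $0$. The earlier reductions divide by factorials or
by sums of character values, so they cannot simply be read modulo a prime.

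We prove completeness under p-projections for all shapes with
$b\ge n^\epsilon$, over every field of characteristic other than $2$
(Theorem~\ref{thm:imm}). This contains B\"urgisser's conjecture, the staircase
and the two-column rectangle. In characteristic $2$ the permanent is easy and
the boundary moves: we show that $b(\lambda)$ must be replaced by the smaller of
$b(\lambda)$ and the number of boxes outside the first row. We also obtain
hardness on $\{0,1\}$-matrices for all these shapes (Corollary~\ref{cor:imm}).
Over the integers this was known for shapes with a large staircase
core~\cite{Cur21} and for certain shapes with a large part tiled by dominoes, by
Mikl\'os and Riener~\cite{MR21}.

The proof has two parts. A gadget, which does not depend on the character, makes
the immanant equal to a hard polynomial times a short sum of character values.
We then choose the cycle lengths so that this sum is nonzero in the field.
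Unless $\lambda$ is close to a single row, exactly one of its terms survives.

Several ingredients are borrowed. Gadgets that cancel unwanted cycle covers go
back to Valiant~\cite{Val79} and are central to~\cite{dRA13}. The plan of
obtaining a hard polynomial times a character sum is that of~\cite{Cur21}.
Disjoint cycles are used to remove rim hooks in~\cite{Har85,Bur00a}, and long
cycles are combined with $2$-cycles to make characters vanish in~\cite{MR21}.
What is new is a gadget that keeps all its unused vertices on one long cycle and
works in every characteristic, together with the non-vanishing
Lemma~\ref{lem:char}.

\section{Definitions}

We fix a field $K$ and refer to~\cite{Bur00} for Valiant's theory. A
\emph{p-family} is a sequence of polynomials over $K$ with polynomially bounded
degree and number of variables. It is in $\VP$ if it has arithmetic circuits of
polynomial size. It is in $\VNP$ if it is obtained from a family in $\VP$ by
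summing some of the variables over $\{0,1\}$.

A polynomial $f$ is a \emph{projection} of $g$ if it results from replacing each
variable of $g$ by a variable or an element of $K$. A family $(f_n)$ is a
\emph{p-projection} of $(g_n)$ if $f_n$ is a projection of $g_{q(n)}$ for some
polynomially bounded $q$. It \emph{c-reduces} to $(g_n)$ if $f_n$ can be
computed with polynomially many arithmetic operations and evaluations of
$g_{q(n)}$. Completeness under p-projections thus implies completeness for
c-reductions.

We use two standard results, valid over every field. First, the Hamiltonian
\[
\Ham_m=\sum_{\pi\in S_m\text{ an $m$-cycle}}\ \prod_{i=1}^m x_{i,\pi(i)}
\]
is $\VNP$-complete under p-projections (\cite{Val79},
\cite[Cor.~3.19]{Bur00}). Second, by \emph{Valiant's criterion}, a multilinear
p-family whose coefficients are given by a function in $\#P/\mathrm{poly}$ is in
$\VNP$ \cite[Prop.~2.20]{Bur00}.

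A \emph{class function} $f:S_n\to K$ is a function of the cycle type. We list
the parts of a cycle type in any order, and $2^s$ stands for $s$ parts equal to
$2$. For an $n\times n$ matrix $A$ put
\[
\im_f(A)=\sum_{\pi\in S_n}f(\pi)\prod_{i=1}^n A_{i,\pi(i)} .
\]
This is a sum over the cycle covers of the weighted digraph with matrix $A$.

A \emph{labelled program} $\Gamma$ is a digraph made of a source, $k\ge1$
nonempty layers of \emph{nodes}, and a sink. Edges go from the source to the
first layer, from a layer to the next, or from the last layer to the sink. Each
edge has a weight, which is a variable or a constant, and each node has a label.
A path from source to sink is \emph{rainbow} if its $k$ nodes have distinct
labels. We write $R(\Gamma)$ for the sum, over the rainbow paths, of the product
of their edge weights.

For example, let $m\ge2$ and let $\Gamma_m$ have $m-1$ layers, each a copy of
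$\{2,\dots,m\}$, with every copy of $j$ labelled $j$. The edge from the source
to $j$ has weight $x_{1,j}$, an edge from $j$ to $j'$ has weight $x_{j,j'}$, and
the edge from $j$ to the sink has weight $x_{j,1}$. This program has $(m-1)^2$
nodes, and $R(\Gamma_m)=\Ham_m$.

\section{The fermionant}

For $\kappa\in K$, and with $c(\pi)$ the number of cycles of $\pi$, the
\emph{fermionant} is
\[
\Ferm^\kappa_n=(-1)^n\sum_{\pi\in S_n}(-\kappa)^{c(\pi)}\prod_{i=1}^n x_{i,\pi(i)} .
\]
It is zero for $\kappa=0$ and it is the determinant for $\kappa=1$.

\begin{thm}\label{thm:ferm}
Let $K$ be any field and $\kappa\in K\setminus\{0,1\}$. Then $(\Ferm^\kappa_n)$
is $\VNP$-complete under p-projections.
\end{thm}

Our tool applies to all class functions. Let $(M,\theta)$ be a cycle type of
$S_n$, where $M>2k$ is a distinguished part, not necessarily the largest, and
$\theta$ lists the other parts. Define
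\[
T_kf(M;\theta)=\sum_{s=0}^k\binom ks\,f(M-2s,\,2^s,\,\theta).
\]

\begin{lem}\label{lem:gadget}
Let $\Gamma$ be a labelled program with $k$ layers and $N$ nodes, and let
$t\ge1$. Let $(M,\theta)$ be a cycle type of $S_n$ with $M>4k$, in which some
part (possibly $M$) is at least $(4t+6)N+1$. One can construct in polynomial
time an $n\times n$ matrix $A$ with the following properties.
\begin{itemize}
\item Each entry is $0$, $1$, a weight of $\Gamma$, or one of $t$ new variables
$y_1,\dots,y_t$. Some row contains only $0$, $1$ and the $y_i$.
\item For every class function $f$ we have $\im_f(A)=\Phi(y_1+\dots+y_t)$, where
$\Phi$ is a polynomial of degree at most $2N$, whose coefficients are
polynomials in the variables of $\Gamma$, and
\[
\Phi(-1)=(-1)^k\;T_kf(M;\theta)\;R(\Gamma).
\]
\end{itemize}
\end{lem}

The proof is in Appendix~\ref{app:gadget}. Values $t>1$ are needed only for
$\{0,1\}$-matrices. With $t=1$ we get a criterion for hardness.

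\begin{lem}\label{lem:crit}
Let $\Gamma$ have $k$ layers and $N$ nodes. Suppose that $M>4k$, that some part
of $(M,\theta)$ is at least $10N+1$, and that $T_kf(M;\theta)\ne0$ in $K$. Then
$R(\Gamma)$ is a projection of $\im_f$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:gadget} with $t=1$ and set $y_1=-1$. One row of $A$ now
consists of constants. Divide this row by $(-1)^kT_kf(M;\theta)$. Since $\im_f$
is linear in each row, its value on the new matrix is $R(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferm}]
By Valiant's criterion, $\sum_\pi z_1\cdots z_{c(\pi)}\prod_i x_{i,\pi(i)}$ is
in $\VNP$. Setting each $z_i$ to $-\kappa$ gives $\pm\Ferm_n^\kappa$, so the
fermionant is in $\VNP$.

Let $m\ge2$, $k=m-1$, $n=10m^2$ and $f(\pi)=(-1)^n(-\kappa)^{c(\pi)}$. For $M=n$
and $\theta$ empty,
\[
T_kf(M;\theta)=(-1)^n\sum_{s=0}^k\binom ks(-\kappa)^{s+1}
=(-1)^{n+1}\kappa(1-\kappa)^k\ne0 .
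\]
By Lemma~\ref{lem:crit} for $\Gamma_m$, the polynomial $\Ham_m$ is a projection
of $\Ferm^\kappa_n$.
\end{proof}

There is a counting version, proved in Appendix~\ref{app:count}. For counting
problems, hardness always refers to polynomial-time Turing reductions.

\begin{coro}\label{cor:ferm}
Let $p$ be a prime and $\kappa$ an integer with $\kappa\not\equiv0,1\pmod p$.
Evaluating $\Ferm^\kappa$ modulo $p$ on $\{0,1\}$-matrices is
$\mathrm{Mod}_pP$-hard.
\end{coro}

\section{Immanants of arbitrary shape}

Let $\lambda$ be a Young diagram with $n=|\lambda|$ boxes, row lengths
$\lambda_1\ge\lambda_2\ge\cdots$ and column lengths
$\lambda'_1\ge\lambda'_2\ge\cdots$; missing rows and columns have length $0$.
Its irreducible character $\chi_\lambda$ has integer values, which we read in
$K$. The \emph{immanant} is $\im_\lambda=\im_{\chi_\lambda}$. We have
$b(\lambda)=n-\lambda'_1$ and, for the transposed diagram,
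$b(\lambda')=n-\lambda_1$. The parameter that governs the complexity is
\[
\beta_K(\lambda)=
\begin{cases}
b(\lambda)&\text{if }\chr K\ne2,\\
\min\{b(\lambda),b(\lambda')\}&\text{if }\chr K=2.
\end{cases}
\]

The \emph{hook length} of the box $(i,j)$ is $\lambda_i+\lambda'_j-i-j+1$. Hook
lengths decrease strictly along rows and columns. Let $h_1>\dots>h_d$ be those
of the diagonal boxes, and put $h_2=0$ if $d=1$. They add up to $n$. Since
$n\le\lambda_1\lambda'_1\le(h_1+1)^2/4$, we have
\begin{equation}\label{eq:h1}
h_1/2\ \ge\ \sqrt n-1/2 .
\end{equation}

We need three classical facts, for which see~\cite[Ch.~2]{JK81}.
\begin{itemize}
\item[(C1)] If some part of $\rho$ is not a hook length of $\lambda$, then
$\chi_\lambda(\rho)=0$. Moreover $\chi_\lambda(h_1,\dots,h_d)=\pm1$. Both
statements follow from the Murnaghan--Nakayama rule.
\item[(C2)] $\chi_{\lambda'}=\sgn\cdot\chi_\lambda$.
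\item[(C3)] For a partition $\mu$ of $n$, let $\xi_\mu(\pi)$ count the ordered
partitions $(B_1,B_2,\dots)$ of $\{1,\dots,n\}$ in which $|B_i|=\mu_i$ and each
$B_i$ is a union of cycles of $\pi$. Then $\chi_\lambda$ is an integer
combination of the $\xi_\mu$ with $\mu_1\ge\lambda_1$. This is Young's rule,
inverted.
\end{itemize}

The next lemma supplies the nonzero sum required by Lemma~\ref{lem:crit}.

\begin{lem}\label{lem:char}
Let $k\ge1$ and $\beta_K(\lambda)\ge150k^2$. There is a cycle type $(M,\theta)$
of $S_n$, with $M>4k$ and with some part at least $h_1/2$, such that
$T_k\chi_\lambda(M;\theta)\ne0$ in $K$. It belongs to a list of $O(k^2)$
candidates computable in polynomial time from $\lambda$ and $k$.
\end{lem}

\begin{proof}
Write $T$ for $T_k\chi_\lambda(M;\theta)$. There are three cases. In each of
them $(M,\theta)$ is determined by $\lambda$, $k$ and at most one integer
$j=O(k^2)$, which gives the list of candidates.

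\medskip\noindent\emph{Case 1: $h_2\ge6k$.}
Let $\eta=(h_3,\dots,h_d)$ and
\[
\psi(s)=\chi_\lambda(h_1,\,h_2-2s,\,2^s,\,\eta)\in K\qquad(0\le s\le2k).
\]
By (C1), $\psi(0)=\pm1$. Let $j$ be the largest integer in $[0,2k]$ with
$\psi(j)\ne0$.

If $j<k$, take $M=h_2-2j>4k$ and $\theta=(h_1,2^j,\eta)$. By the maximality of
$j$,
\[
T=\sum_{s=0}^k\binom ks\psi(j+s)=\psi(j)\ne0 .
\]

If $j\ge k$, take $M=h_1+2k$ and $\theta=(h_2-2j,\,2^{j-k},\,\eta)$. For $s<k$
the part $M-2s$ exceeds the largest hook length $h_1$, so the corresponding term
of $T$ vanishes by (C1). The term $s=k$ is $\psi(j)$. Again $T=\psi(j)\ne0$.

\medskip\noindent\emph{Case 2: $\lambda_1-\lambda_2\ge2k$ and
$\lambda'_1-\lambda'_2\ge2k$.}
The boxes $(2,1)$ and $(1,2)$ exist, and their hook lengths are
$h_1-1-(\lambda_1-\lambda_2)$ and $h_1-1-(\lambda'_1-\lambda'_2)$. Hence every
hook length other than $h_1$ is less than $h_1-2k$. Also
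$\lambda_1,\lambda'_1\ge2k+1$, so $h_1>4k$. Take $M=h_1$ and
$\theta=(h_2,\dots,h_d)$, which is empty if $d=1$. By (C1) the terms with
$s\ge1$ vanish and $T=\pm1$.

\medskip\noindent\emph{Case 3: neither of the above holds.}
We first show that $\lambda$ is close to a row. If $d=1$ then
$\lambda_2,\lambda'_2\le1$. If $d\ge2$ then $\lambda_2,\lambda'_2\ge2$ and
$\lambda_2+\lambda'_2-3=h_2<6k$. In both cases $\lambda_2,\lambda'_2\le6k$. If
we had $\lambda_1-\lambda_2<2k$, then $\lambda_1<8k$ and
$b(\lambda)\le(\lambda_1-1)\lambda'_2<48k^2$, against the hypothesis. Therefore
$\lambda'_1-\lambda'_2<2k$, and in the same way
\[
D:=b(\lambda')\le(\lambda'_1-1)\lambda_2<48k^2 .
\]
The hypothesis now forces $\chr K\ne2$. Since $n\ge150k^2$, we also have
\[
h_1\ge\lambda_1=n-D>102k^2\ge2D+6k .
\]

For integers $0\le s\le D/2+k$ consider
\[
\psi(s)=\chi_\lambda(h_1-2s,\,2^s,\,h_2,\dots,h_d).
\]
We evaluate it by (C3). If $\mu_1\ge\lambda_1$, the blocks $B_2,B_3,\dots$ have
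at most $D$ elements in total. As $h_1-2s>D$, the cycle of that length lies in
$B_1$. The blocks $B_2,B_3,\dots$ determine $B_1$, and they contain some number
$i\le D/2$ of the $s$ added $2$-cycles. These can be chosen in $\binom si$ ways.
The number of ways to form $B_2,B_3,\dots$ from these $i$ cycles and some of the
cycles of lengths $h_2,\dots,h_d$ does not depend on $s$. So there are
$\gamma_i\in K$, independent of $s$, such that
\[
\psi(s)=\sum_{0\le i\le D/2}\gamma_i\binom si .
\]
Extend $\psi$ to all integers $s\ge0$ by this formula. We have
$\gamma_0=\psi(0)=\pm1$. Let $r$ be the largest index with $\gamma_r\ne0$ in
$K$.

Let $\Delta g(s)=g(s+1)-g(s)$. By Pascal's rule, $\Delta^r\psi$ is the constant
$\gamma_r$. Put
\[
U(j)=\sum_{s=0}^k\binom ks\psi(j+s),\qquad\text{that is,}\quad U=(2+\Delta)^k\psi .
\]
Then $\Delta^rU(0)=2^k\gamma_r\ne0$. Since $\Delta^rU(0)$ is a linear
combination of $U(0),\dots,U(r)$, we have $U(j)\ne0$ for some $j\le r\le D/2$.
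Take $M=h_1-2j$ and $\theta=(2^j,h_2,\dots,h_d)$. Then $M\ge h_1-D>h_1/2>4k$.
As $j+k\le D/2+k$, we get $T=U(j)\ne0$.
\end{proof}

\begin{prop}\label{prop:main}
Let $K$ be any field and $\Gamma$ a labelled program with $k$ layers and $N$
nodes. If $\beta_K(\lambda)\ge150k^2$ and $|\lambda|\ge144N^2$, then $R(\Gamma)$
is a projection of $\im_\lambda$. In particular, for $m\ge2$, $\Ham_m$ is a
projection of $\im_\lambda$ whenever $\beta_K(\lambda)\ge150m^4$.
\end{prop}

\begin{proof}
By~\eqref{eq:h1}, $h_1/2\ge12N-1/2\ge10N+1$. So the cycle type given by
Lemma~\ref{lem:char} satisfies the hypotheses of Lemma~\ref{lem:crit}. For the
last claim take $\Gamma=\Gamma_m$ and use $|\lambda|\ge\beta_K(\lambda)$.
\end{proof}

We can now state the classification. The range of slow growth is described with
the \emph{clique polynomials}
\[
\Cl_{r,m}=\sum_{\varphi:\{1,\dots,r\}\to\{1,\dots,m\}}\ \prod_{i<j}
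x^{ij}_{\varphi(i),\varphi(j)} .
\]
Say that \emph{cliques are tractable over $K$} if there is a constant $C$ such
that, for every fixed $r$, the polynomials $\Cl_{r,m}$ have circuits of size
$O(m^C)$. That this fails is an algebraic analogue of
$\mathrm{FPT}\ne\mathrm W[1]$.

\begin{thm}\label{thm:imm}
Let $K$ be any field. Let $(\lambda^{(n)})$ be a family of Young diagrams whose
size is $\Omega(n)$ and polynomially bounded. Put
$\beta_n=\beta_K(\lambda^{(n)})$ and $\mathcal I=(\im_{\lambda^{(n)}})$.
\begin{enumerate}
\item If $\beta_n$ is bounded, then $\mathcal I$ is in $\VP$.
\item If $\beta_n\ge n^\epsilon$ for some $\epsilon>0$ and all large $n$, then
$\mathcal I$ is $\VNP$-complete under p-projections.
\item If $\beta_n\to\infty$, then $\mathcal I$ is not in $\VP$, unless cliques
are tractable over $K$.
\item If $\beta_n\le n^{o(1)}$, then $\mathcal I$ is not $\VNP$-complete, even
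for c-reductions, unless every family in $\VNP$ has circuits of size
$2^{n^{o(1)}}$.
\end{enumerate}
\end{thm}

Items 2 and 3 follow from Proposition~\ref{prop:main}. Items 1 and 4 follow from
the known upper bound~\cite{Har85,Bur00}, once it is checked over every field.
The details are in Appendix~\ref{app:thm}. The counting version is proved in
Appendix~\ref{app:count}.

\begin{coro}\label{cor:imm}
Let $(\lambda^{(n)})$ be diagrams of polynomially bounded size, computable in
time polynomial in $n$, and let $\epsilon>0$.
\begin{itemize}
\item If $b(\lambda^{(n)})\ge n^\epsilon$ for all large $n$, then evaluating
$\im_{\lambda^{(n)}}$ on $\{0,1\}$-matrices is $\#P$-hard.
\item If $p$ is a prime and $\beta_{\mathbb F_p}(\lambda^{(n)})\ge n^\epsilon$
for all large $n$, then evaluating $\im_{\lambda^{(n)}}$ modulo $p$ on
$\{0,1\}$-matrices is $\mathrm{Mod}_pP$-hard.
\end{itemize}
\end{coro}

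\section{Conclusion and Perspectives}

The hardness of fermionants and immanants needs neither oracle calls nor
characteristic $0$. For immanants, the boundary in odd characteristic is the
same as over $\mathbb Q$. In characteristic $2$ it changes only as the identity
$\im_\lambda=\im_{\lambda'}$ requires.

Our bounds are polynomial but not tight. In characteristic $0$, the lower bound
of~\cite{Cur21} under the counting exponential-time hypothesis is exponential in
$b(\lambda)$, which is sharper than what our reduction gives. Does a bound
exponential in $\beta_{\mathbb F_p}(\lambda)$ hold modulo $p$? And what is the
best exponent in the condition $\beta_K(\lambda)\ge150m^4$?

Lemma~\ref{lem:crit} does not use irreducibility. It gives a sufficient
condition for the hardness of $\im_f$ for any class function $f$. We do not know
a classification at this level of generality.

\appendix

\section{Appendix: The gadget}\label{app:gadget}

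We prove Lemma~\ref{lem:gadget}. We build a digraph $G$ in three stages and then
sum over its cycle covers. Edges have weight $1$ unless another weight is given.

\paragraph{Optional vertices.}
For each label $\ell$ used in $\Gamma$, create a vertex $v_\ell$. For each node
$u$, create an \emph{entrance} $e_u$ and $2t+1$ \emph{slots}
$g_u,a_{u,1},\dots,a_{u,t},a'_{u,1},\dots,a'_{u,t}$. If $u$ has label $\ell$,
add the edges
\begin{itemize}
\item $e_u\to g_u$ and $v_\ell\to g_u$;
\item $e_u\to a_{u,i}$ and $v_\ell\to a'_{u,i}$, both of weight $y_i$, for
$1\le i\le t$;
\item from every slot of $u$ to $v_\ell$;
\item from every slot of $u$ to $e_{u'}$, with the weight of $(u,u')$, for every
edge of $\Gamma$ from $u$ to a node $u'$.
\end{itemize}
We call the vertices created so far \emph{optional} and number them
$o_1,\dots,o_Q$. We have $4k\le Q\le(2t+3)N$.

\paragraph{The track.}
Add vertices $w_0,\dots,w_Q$ and, for $1\le q\le Q$, the \emph{track edges}
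\[
w_{q-1}\to w_q,\qquad w_{q-1}\to o_q,\qquad o_q\to w_q .
\]
This is the bypass familiar from reductions to Hamiltonian cycle problems.

\paragraph{The frame.}
Take new disjoint directed cycles: a \emph{main cycle} of length $M-4k$, and for
each part of $\theta$ a cycle of that length. By hypothesis some part of
$(M,\theta)$ is at least $2Q+1$, so one of these cycles contains a path with
$2Q+1-4k$ vertices. Delete the vertices and inner edges of this path. Redirect
the edge that entered it to $w_0$, and let the edge that left it start from
$w_Q$. If the path covered its whole cycle, these are the same edge
$w_Q\to w_0$.

The main cycle still has an edge $z\to z'$ that is not a track edge, possibly a
loop. Delete it. For each edge of $\Gamma$ from the source to a node $u$, add an
edge $z\to e_u$ of the same weight. For each edge of $\Gamma$ from a node $u$ to
the sink, add an edge of the same weight from every slot of $u$ to $z'$.

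The resulting digraph $G$ has $(n-4k)-(2Q+1-4k)+(2Q+1)=n$ vertices and no
parallel edges. Let $A$ be its matrix. The first assertion of the lemma holds,
with the row of any $v_\ell$. We prove the second in three steps.

\paragraph{Step 1: covers follow the track.}
The only successors of $w_{q-1}$ are $w_q$ and $o_q$. The only predecessors of
$w_q$ are $w_{q-1}$ and $o_q$. So a cycle cover has two options. Either it
contains $w_{q-1}\to o_q\to w_q$, and we call $o_q$ \emph{idle}. Or it contains
$w_{q-1}\to w_q$ and uses no track edge at $o_q$, and we call $o_q$ \emph{busy}.
Hence every cover runs from $w_0$ to $w_Q$ along a single path of track edges.
The number of vertices of this path is $2Q+1$ minus the number of busy vertices.

\paragraph{Step 2: summing over the slots.}
Let $u$ have label $\ell$. Say that $e_u$ or $v_\ell$ \emph{visits} $u$ in a
cover if its successor is a slot of $u$. The busy slots of $u$ are exactly these
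successors. An entrance or a vertex $v_\ell$ is busy exactly when it visits some
node. The \emph{skeleton} of a cover records the successor of $z$, the visitors
of each node, and for each visitor the vertex that follows its slot. It
determines the cover except for the choice of slots.

Off the track, all slots of $u$ have the same successors with the same weights.
So every assignment of distinct adjacent slots to the visitors gives a cover with
the given skeleton, the other slots being idle. These covers have the same number
of busy vertices, and by Step 1 they have the same cycle type. Their weights
differ only on the edges from visitors to slots.

Put $y=y_1+\dots+y_t$. Summing the weights of these edges over the assignments
at $u$ gives
\[
\begin{cases}
1&\text{if $u$ has no visitor},\\
1+y&\text{if $u$ has one visitor},\\
(1+y)^2-1&\text{if $u$ has two visitors}.
\end{cases}
\]
In the last line, the only excluded assignment is the one in which both visitors
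take $g_u$. Thus $\im_f(A)=\Phi(y)$ with $\deg\Phi\le2N$. At $y=-1$ the three
factors are $1$, $0$ and $-1$. So $\Phi(-1)$ is a sum over the skeletons in
which every node has no visitor or two. Call the nodes with two visitors
\emph{active}.

\paragraph{Step 3: the surviving skeletons.}
Fix such a skeleton, and let $u$ be an active node with label $\ell$. The vertex
$v_\ell$ has only one successor, so $u$ is the only active node with this label.
As $v_\ell$ is busy, its predecessor is a busy slot of a node labelled $\ell$,
hence a slot of $u$. The other busy slot of $u$ must then lead to an entrance in
the next layer, or to $z'$ if $u$ is in the last layer.

An entrance is busy exactly when its node is active. The predecessor of a busy
entrance is $z$ in the first layer, and a busy slot of the previous layer
otherwise. Since $z$ has exactly one successor, which is an entrance, induction
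shows that each layer has exactly one active node. The active nodes therefore
form a rainbow path.

At each active node $u$, exactly one of the two busy slots leads to $v_\ell$.
This leaves two configurations:
\begin{itemize}
\item[(a)] the path $e_u\to\text{slot}\to\text{next}$, together with the
$2$-cycle $v_\ell\to\text{slot}\to v_\ell$;
\item[(b)] the path $e_u\to\text{slot}\to v_\ell\to\text{slot}\to\text{next}$.
\end{itemize}
Here ``next'' is the following entrance or $z'$. Conversely, a rainbow path with
a choice of (a) or (b) at each of its nodes gives exactly one surviving
skeleton. By Step 2, the total weight of its covers at $y=-1$ is $(-1)^k$ times
the weight of the path.

It remains to find the cycle type. There are $4k$ busy vertices, so the path from
$w_0$ to $w_Q$ has $2Q+1-4k$ vertices, as many as the path it replaced. If (a)
is chosen $s$ times, then $s$ new $2$-cycles appear and $4k-2s$ vertices are
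inserted between $z$ and $z'$. The cycle type is thus $(M-2s,2^s,\theta)$, and
it arises from $\binom ks$ choices for every rainbow path. Hence
\[
\Phi(-1)=(-1)^k\,R(\Gamma)\sum_{s=0}^k\binom ks f(M-2s,2^s,\theta),
\]
which proves the lemma.\qed

\section{Appendix: Counting on $\{0,1\}$-matrices}\label{app:count}

We prove Corollaries~\ref{cor:ferm} and~\ref{cor:imm}. Counting the satisfying
assignments of a $3$-CNF formula $F$ is $\#P$-hard, and counting them modulo $p$
is $\mathrm{Mod}_pP$-hard. We may assume that every variable occurs in $F$ and
that no clause is empty. We first write this count as $R(\Gamma)$ for a program
whose weights are all $1$.

The program is a sequence of blocks, each made of parallel chains of equal
length.
\begin{itemize}
\item The block of a variable $x$ has one chain for each $a\in\{0,1\}$. For each
clause $C$ containing $x$, this chain has a node labelled $(x,C,1-a)$.
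\item The block of a clause $C$ has one chain for each assignment $\alpha$ of
its variables that satisfies it. For each variable $x$ of $C$, this chain has a
node labelled $(x,C,\alpha(x))$.
\end{itemize}
Join the end of every chain to the start of every chain of the next block. Join
the source to the first block and the last block to the sink in the same way. A
path chooses a value for each variable and a satisfying assignment for each
clause. It is rainbow exactly when these choices agree. So $R(\Gamma)$ counts
the satisfying assignments of $F$. The numbers $k$ and $N$ of layers and nodes
are linear in the size of $F$.

\begin{proof}[Proof of Corollary~\ref{cor:ferm}]
Apply Lemma~\ref{lem:gadget} over $\mathbb F_p$ with $t=p-1$,
$M=n=(4t+6)N+1$ and $\theta$ empty. Set all $y_i$ to $1$, so that their sum is
$-1$. We get a $\{0,1\}$-matrix whose fermionant is
$\pm\kappa(1-\kappa)^kR(\Gamma)$ modulo $p$, and the factor
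$\kappa(1-\kappa)^k$ is invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:imm}]
For the first item take $K=\mathbb Q$ and $t=2N$. For the second take
$K=\mathbb F_p$ and $t=p-1$. Choose $n$, polynomial in the size of $F$, such
that $\lambda=\lambda^{(n)}$ satisfies $\beta_K(\lambda)\ge150k^2$ and
$h_1/2\ge(4t+6)N+1$. This is possible by~\eqref{eq:h1}, since
$|\lambda|\ge\beta_K(\lambda)\ge n^\epsilon$ for large $n$.

The value $\chi_\lambda(\rho)$ is the immanant of a permutation matrix of type
$\rho$, so the oracle provides it. We can therefore test the candidates of
Lemma~\ref{lem:char}, and find a suitable $(M,\theta)$ together with
$T=T_k\chi_\lambda(M;\theta)\ne0$. Build the matrix $A$ of
Lemma~\ref{lem:gadget}.

Setting $j$ of the $y_i$ to $1$ and the others to $0$ gives a $\{0,1\}$-matrix
with immanant $\Phi(j)$. Over $\mathbb Q$, the values $\Phi(0),\dots,\Phi(2N)$
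give $\Phi(-1)$ by interpolation. Over $\mathbb F_p$ we have
$\Phi(-1)=\Phi(p-1)$. Dividing by $(-1)^kT$ gives $R(\Gamma)$ in $K$.
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:imm}}\label{app:thm}

\paragraph{Items 1 and 4.}
Let $\lambda$ have $n$ boxes and put $b=b(\lambda)$. By (C2), and by (C3) for
$\lambda'$, the character $\chi_\lambda$ is an integer combination of the
functions $\sgn\cdot\xi_\mu$ with $\mu_1\ge n-b$. There are at most $2^b$ such
$\mu$. Writing $X[B]$ for the principal submatrix on $B$, we have
\[
\im_{\sgn\cdot\xi_\mu}(X)=\sum_{(B_1,B_2,\dots)}\ \prod_i\det X[B_i],
\]
where the sum is over the at most $n^b$ ordered partitions with $|B_i|=\mu_i$.
These identities hold over $\mathbb Z$, and the determinant is in $\VP$ over
every field. In characteristic $2$ we may first replace $\lambda$ by $\lambda'$,
by (C2). So over any field $\im_\lambda$ has a circuit of size
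\[
(2|\lambda|)^{\beta_K(\lambda)}\,|\lambda|^{O(1)} .
\]
This proves item 1. If $\beta_n\le n^{o(1)}$, the bound is $2^{n^{o(1)}}$.
Bounds of this form are preserved by c-reductions, which proves item 4.

\paragraph{Item 2.}
The Murnaghan--Nakayama rule expresses $\chi_\lambda(\pi)$ as the number of rim
hook tableaux of even height minus the number of those of odd height, with shape
$\lambda$ and with the cycle lengths of $\pi$ as type. With the diagram as
advice, both numbers are $\#P/\mathrm{poly}$ functions of $\pi$. By Valiant's
criterion $\mathcal I$ is a difference of two families in $\VNP$, so it is in
$\VNP$ (compare \cite[Prop.~7.9]{Bur00}).

For each $m\ge2$ there is an $n=O(m^{4/\epsilon})$ with $\beta_n\ge150m^4$. By
Proposition~\ref{prop:main}, $\Ham_m$ is a projection of $\im_{\lambda^{(n)}}$.
Thus $(\Ham_m)$ is a p-projection of $\mathcal I$, and $\mathcal I$ is complete.

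\paragraph{Item 3.}
Let $r\ge2$. We write $\Cl_{r,m}$ as $R(\Gamma)$ for a program with $k=r(r-1)$
layers and $N=2km^2$ nodes. The layers are indexed by the pairs $(i,j)$ of
distinct elements of $\{1,\dots,r\}$, in lexicographic order. The nodes of a
layer are the triples $(a,a',\delta)$ with $1\le a,a'\le m$ and
$\delta\in\{0,1\}$. Two nodes in consecutive layers are joined, except when the
layers have the same $i$ and the nodes have different $a$. The source is joined
to the whole first layer. The whole last layer is joined to the sink, with
weight $1$. For the node $(a,a',\delta)$ of layer $(i,j)$:
\begin{itemize}
\item the edges entering it have weight $x^{ij}_{a,a'}$ if $i<j$, and weight
$(-1)^\delta$ if $i>j$;
\item its label is the ordered pair $(i,j)$ if $\delta=0$, and the set
$\{(i,a),(j,a')\}$ if $\delta=1$.
\end{itemize}

A path chooses one value $\varphi(i)=a$ for each $i$. In each layer $(i,j)$ it
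also chooses a bit $\delta$ and a guess $a'$ for $\varphi(j)$. Two of its nodes
have the same label exactly when they lie in layers $(i,j)$ and $(j,i)$, both
bits are $1$, and both guesses are correct.

Fix $\varphi$ and the guesses. The sum over the bits factors over the pairs
$i<j$. If one of the two guesses of a pair is wrong, all four choices of its bits
are allowed, and they cancel. If both are correct, the choice $(1,1)$ is
excluded, and the other three add up to $x^{ij}_{\varphi(i),\varphi(j)}$. Hence
$R(\Gamma)=\Cl_{r,m}$.

Now suppose that $\beta_n\to\infty$ and that $\mathcal I$ has circuits of size
$O(n^C)$. Fix $r$. For all large $n$ we have $\beta_n\ge150k^2$, and
$|\lambda^{(n)}|=\Omega(n)$. By Proposition~\ref{prop:main}, $\Cl_{r,m}$ is
therefore a projection of $\im_{\lambda^{(n)}}$ for some $n=O(m^4)$, where the
constant depends on $r$. So it has circuits of size $O(m^{4C})$. The exponent
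does not depend on $r$, and cliques are tractable over $K$.\qed

\end{document}
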